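\documentclass[12pt]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newtheoremstyle{parentheses}{\medskipamount}{\medskipamount}{\itshape}{}{}{}{ }{\thmnumber{(#2)}}
\theoremstyle{parentheses}
\newtheorem{claim}{}
\makeatletter\@addtoreset{claim}{theorem}\makeatother

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\cl}{cl}

\title[Extremal functions without representability]{The extremal functions of linearly dense classes of matroids, without representability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B35, 05C83}

\begin{document}

\begin{abstract}
Geelen, Gerards and Whittle conjectured that the extremal function of a linearly dense minor-closed class of matroids is eventually linear up to a periodic term, that its slope is rational, and that this slope is achieved in bounded path-width.
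We prove these conjectures for every such class of bounded branch-width, with no assumption of representability.
We also prove them, with no bound on branch-width, for every such class whose members are within a bounded number of lifts and projections of frame matroids.
\end{abstract}

\maketitle

\section{Introduction}

How many edges can a simple $n$-vertex graph in a given proper minor-closed class have?
Mader \cite{Mader} showed that the answer is $O(n)$.
Kapadia and Norin \cite{KN} showed that, for large $n$, it is a rational multiple of $n$ plus a periodic function, which settled a question of Eppstein \cite{Eppstein}.
This paper is about the corresponding problem for matroids.

Let $\epsilon(M)$ denote the number of points of a matroid $M$. The \emph{extremal function} of a class $\cM$ is
\[ ex_\cM(n) = \max\{\epsilon(M) : M \in \cM,\ r(M) = n\}, \]
and $\cM$ is \emph{linearly dense} if $ex_\cM(n) \leq cn$ for some constant $c$.
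To avoid trivialities, the classes in our theorems are assumed to have members of arbitrarily large rank.
By a theorem of Geelen and Whittle \cite{GW}, a minor-closed class is linearly dense exactly when it omits some line $U_{2,\ell}$ and some graphic matroid.

Geelen, Gerards and Whittle \cite[Conjectures 7.6--7.8]{GGW15} made three conjectures about a linearly dense minor-closed class: that $ex_\cM(n)$ is eventually linear up to a periodic term, that $ex_\cM(n)/n$ has a rational limit, and that a subclass of bounded path-width achieves this limit.
Kapadia \cite{Kapadia} proved them for classes that have bounded branch-width and are representable over a fixed finite field, and the results of \cite{KN} cover graphs. We know of no other general cases.

Our first theorem removes the field from Kapadia's result.
For a minor-closed class of bounded branch-width, linear density says only that $ex_\cM$ is finite, so the theorem completes the bounded branch-width case of the conjectures.

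\begin{theorem} \label{thm:main}
Let $\cM$ be a linearly dense minor-closed class of matroids of bounded branch-width.
Then $ex_\cM(n) - \Delta n$ is eventually periodic for some rational number $\Delta$.
Moreover, $\cM$ has a minor-closed subclass of bounded path-width with the same extremal function.
\end{theorem}

The grid theorem of \cite{GGW07} bounds the branch-width of any minor-closed class that omits a line, the dual of a line, and the cycle matroid of a planar graph. So Theorem~\ref{thm:main} applies to all such classes.

Our second theorem allows unbounded branch-width.
A \emph{frame matroid} is a restriction of a matroid that has a basis $V$ such that each element is spanned by at most two members of $V$.
For an element $e$ of a matroid $L$, we call $L/e$ an \emph{elementary projection} of $L \backslash e$, and $L \backslash e$ an \emph{elementary lift} of $L/e$.
The \emph{distance} between two matroids is the least number of these operations that turns one into the other.

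\begin{theorem} \label{thm:frame}
Let $k$ be an integer and let $\cM$ be a linearly dense minor-closed class in which every member is at distance at most $k$ from a frame matroid.
Then $ex_\cM(n) - \Delta n$ is eventually periodic for some rational number $\Delta$.
Moreover, $\cM$ has a minor-closed subclass $\cM'$ of bounded path-width for which $ex_\cM - ex_{\cM'}$ is bounded.
\end{theorem}

Graphic matroids are frame matroids, so this extends the theorem of Kapadia and Norin.
It also covers the frame and lift matroids of arbitrary biased graphs, and the bounded-rank perturbations of frame matrices that occur in the structure theory of \cite{GGW15}.
We do not settle the conjectures in general. For instance, neither theorem covers all linearly dense classes of regular matroids, or of perturbed duals of frame matroids.

As in \cite{Kapadia} and \cite{KN}, the plan is to find a piece of a large matroid that can be both contracted away and repeated.
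Those papers obtain the repetition from well-quasi-ordering by minors. That fails here, since spikes already give an infinite antichain of bounded branch-width \cite{GGW02}.
Instead, we record only ranks and numbers of points, as labels on a tree or a graph. We well-quasi-order these records, and show that every record below that of a matroid is realized by one of its minors.
The use of flat walls together with labelled graph minors, in the proof of Theorem~\ref{thm:frame}, is adapted from \cite{KN}.

Section~\ref{sec:density} gives a criterion for eventual periodicity.
Sections~\ref{sec:trees} and \ref{sec:branch} develop the tools for Theorem~\ref{thm:main}, and Sections~\ref{sec:frames} and \ref{sec:sites} develop the further tools for Theorem~\ref{thm:frame}. Both theorems are proved in the last section.

\section{Density} \label{sec:density}

Throughout the paper, $\cM$ is a linearly dense minor-closed class and $c$ is a positive integer such that $\epsilon(M) \leq c\, r(M)$ for all $M \in \cM$.
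For a matroid $M$ on a set $E$, we write $\lambda(X) = r(X) + r(E - X) - r(M)$. This function is symmetric and submodular, and does not increase when we pass to a minor.
A set $C$ is \emph{free over} a set $Z$ if it is independent in $M/Z$. In that case, contracting $C$ does not change the restriction of $M$ to $\cl(Z)$.

A matroid has \emph{path-width} at most $w$ if its elements can be ordered so that $\lambda(X) \leq w$ for each initial segment $X$.
Let $\cM_w$ be the class of members of $\cM$ of path-width at most $w$; it is minor-closed.
Let $\Delta_w = \limsup_{n} ex_{\cM_w}(n)/n$, with $\Delta_w = 0$ if $\cM_w$ has bounded rank.
We call a number \emph{attainable} if it is at most $\Delta_w$ for some $w$.

\begin{lemma} \label{lem:lower}
If $\Delta_w > 0$ and $n > w$, then $ex_{\cM_w}(n) \geq \Delta_w (n - w)$.
\end{lemma}

\begin{proof}
Let $N \in \cM_w$ be simple. Cut its ordering into $m$ intervals of rank $n$ and a final interval of smaller rank.
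Each interval of rank $n$ raises the rank of the initial segment before it by at least $n - w$, so $m \leq r(N)/(n-w)$.
Also $\epsilon(N) \leq m \cdot ex_{\cM_w}(n) + cn$.
The lemma follows on dividing by $r(N)$ and letting $r(N) \to \infty$ with $\epsilon(N)/r(N) \to \Delta_w$.
\end{proof}

A non-empty independent set $C$ of a matroid $M \in \cM$ is \emph{cheap} if the ratio $(\epsilon(M) - \epsilon(M/C))/|C|$ is attainable.
We call $\cM$ \emph{reducible} if there is an integer $h$ with the following property: for each $z$, if $M \in \cM$ is simple and has large enough rank in terms of $z$, and $Z$ is a set of at most $z$ elements, then some cheap set of size at most $h$ is free over $Z$.
It is important that $h$ does not depend on $z$.

\begin{theorem} \label{thm:criterion}
If $\cM$ is reducible, then there are a rational number $\Delta$ and an integer $w$ such that $ex_\cM(n) - \Delta n$ is eventually periodic and $ex_\cM - ex_{\cM_w}$ is bounded.
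\end{theorem}

\begin{proof}
Let $h$ be as in the definition and let $p = h!$.
Attainable numbers are at most $c$, so there is a largest attainable fraction $\Delta$ with denominator at most $h$.

\begin{claim} \label{clm:step}
If $n$ is large, then $ex_\cM(n) \leq ex_\cM(n - p) + \Delta p$.
\end{claim}

Let $M \in \cM$ be simple, with rank $n$ and $ex_\cM(n)$ elements.
We choose sets $C_1, \ldots, C_{hp}$ in turn.
Put $K_j = C_1 \cup \cdots \cup C_{j-1}$, and let $Z_j$ consist of $K_j$, the loops of $M/K_j$, and the elements in non-trivial parallel classes of $M/K_j$.
Applying reducibility to the simplification of $M/K_j$, choose $C_j$ to be free over $Z_j$, with $1 \leq |C_j| \leq h$ and
\[ \epsilon(M/K_j) - \epsilon(M/(K_j \cup C_j)) \leq \Delta |C_j|. \]
This is possible for large $n$ because, inductively,
\[ |Z_j| \leq 2(\epsilon(M) - \epsilon(M/K_j)) \leq 2\Delta h^2 p. \]

Let $K \subseteq K_j$. In $M/K$, each element outside $Z_j$ forms a parallel class by itself, and contracting $C_j$ does not change the restriction to $Z_j - K$. Hence
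\[ \epsilon(M/K) - \epsilon(M/(K \cup C_j)) = |E - Z_j| - \nu(K), \]
where $\nu(K)$ counts the parallel classes of $M/(K \cup C_j)$ that avoid $Z_j$.
Each class counted by $\nu(K_j)$ contains one counted by $\nu(K)$.
So the left side is largest when $K = K_j$, and is therefore always at most $\Delta|C_j|$.

It follows that contracting any union $C$ of some of the sets $C_j$ loses at most $\Delta|C|$ points.
At least $p$ of these sets have a common size $i$, and the union of $p/i$ of them is an independent set of size $p$. This proves (\ref{clm:step}).
\medskip

Choose $w$ with $\Delta \leq \Delta_w$ and set $f(n) = ex_\cM(n) - \Delta n$.
By (\ref{clm:step}), $f$ is eventually non-increasing on each residue class modulo $p$.
Its values are multiples of $1/p$, and Lemma~\ref{lem:lower} bounds them below. So $f$ is eventually periodic.
In particular it is bounded, and the same lemma then bounds $ex_\cM - ex_{\cM_w}$.
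\end{proof}

\section{Labelled trees} \label{sec:trees}

Let $\Sigma$ be a finite set of labels, each with a \emph{width} in $\{0, \ldots, w\}$.
A \emph{$\Sigma$-tree} is a finite rooted tree in which each node has zero or two children and carries a label from $\Sigma$.
The width of a node is that of its label, and $\omega(T)$ is the width of the root of $T$.
We write $T_t$ for the subtree formed by a node $t$ and its descendants. The \emph{branches} of $T$ are the subtrees at the children of its root.

We define $S \preceq T$ recursively to mean that one of the following holds.
\begin{enumerate}[(E1)]
\item The roots have the same label and number of children, and the branches can be paired so that $S' \preceq T'$ for each pair $(S', T')$.
\item $\omega(S) \leq \omega(T)$, and $S \preceq T'$ for some branch $T'$ of $T$.
\end{enumerate}
In either case $\omega(S) \leq \omega(T)$, from which transitivity follows by induction.

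The next theorem is due to Friedman; a proof is in Simpson \cite{Simpson}. Its connection with linked decompositions goes back to \cite{FRS}.

\begin{theorem} \label{thm:friedman}
Every infinite sequence of finite rooted trees with labels in $\{1, \ldots, n\}$ has a term $S$ and a later term $T$ with the following property. There is an injection $\phi$ from $S$ to $T$ that preserves labels and nearest common ancestors, such that if $s'$ is a child of $s$, then no node strictly between $\phi(s)$ and $\phi(s')$ has a smaller label than $s'$.
\end{theorem}

This implies that $\preceq$ is a well-quasi-order.
Indeed, append to each label the number of children of its node, number the resulting labels in order of non-decreasing width, and place a new root with a new label above each tree. An injection as in the theorem then witnesses $S \preceq T$.

\subsection*{Repeating part of a tree}

Let $s$ be a proper descendant of $t$ in $T$.
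Set $S^0 = T_t$, and obtain $S^{j+1}$ from $T_t$ by replacing $T_s$ with $S^j$. Let $T^j$ be obtained from $T$ by replacing $T_t$ with $S^j$.
Given a set $\cT$ of $\Sigma$-trees, we call $(s,t)$ \emph{repeatable} if $T^j \in \cT$ for all $j \geq 0$ and $s$ has minimum width on the path from $s$ to $t$.

The proof of the next lemma is a tree version of the argument of Ehrenfeucht, Haussler and Rozenberg \cite{EHR} that well-quasi-orders give regular languages.

\begin{lemma} \label{lem:pump}
Let $\cT$ be downward closed under $\preceq$. For each $m$ there is an integer $L$ such that, if $T \in \cT$ and $T_t$ has at least $L$ leaves, then $T_t$ has nodes $t_1, \ldots, t_m$ for which $(t_i, t_j)$ is repeatable in $T$ whenever $i < j$.
\end{lemma}

\begin{proof}
There is a finite set $\mathcal{O}$ such that $T \in \cT$ if and only if no $S \in \mathcal{O}$ has $S \preceq T$.
Define the \emph{type} of a tree $T$ to be the set of trees $S_s$, with $S \in \mathcal{O}$ and $s$ a node of $S$, for which $S_s \preceq T$.
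There are finitely many types, say $\tau$, and membership of $\cT$ depends only on type.
By (E1) and (E2), the type of a tree is determined by its root label and the types of its branches.
So if $s$ is a proper descendant of $s'$, and $T_s$ and $T_{s'}$ have the same type, then all the resulting trees $T^j$ have the type of $T$.

Let $n = m\tau$. A sequence of $n^i$ integers taking at most $i$ values has $n$ equal terms with no smaller term between them. This follows by induction on $i$: if the least value occurs fewer than $n$ times, then it is missing from some $n^{i-1}$ consecutive terms.
When $L$ is large, $T_t$ has an ascending path with $n^{w+1}$ nodes. Apply the observation to their widths, and from the resulting $n$ nodes take $m$ whose subtrees have the same type.
\end{proof}

We also need an elementary fact about unlabelled trees.

\begin{lemma} \label{lem:subtrees}
For all positive integers $m$ and $h$, a tree of maximum degree at most three with enough marked nodes has $m$ disjoint subtrees, each containing at least $h$ marked nodes and joined to the rest of the tree by at most two edges.
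\end{lemma}

\begin{proof}
Partition the nodes into as many subtrees as possible with at least $h$ marked nodes each.
A part with $3h$ marked nodes could be split at an edge, so there are many parts.
Contracting them gives a tree, and at least half the nodes of any tree have degree at most two.
\end{proof}

\section{Branch decompositions} \label{sec:branch}

In this section $M$ is a simple member of $\cM$ with ground set $E$, and $w$ is a positive integer.
A \emph{decomposition} of a set $X \subseteq E$ is a rooted tree in which each node has zero or two children and whose leaves are the elements of $X$.
We write $X_t$ for the set of leaves of the subtree at $t$. The \emph{width} of the decomposition is the maximum of $\lambda_M(X_t)$ over all nodes $t$.
Thus $M$ has branch-width at most $w$ when $E$ has a decomposition of width at most $w$.

A decomposition is \emph{linked} if, whenever $s$ is a descendant of $t$, the minimum of $\lambda(Y)$ over $X_s \subseteq Y \subseteq X_t$ is achieved by $X_u$ for some node $u$ on the path from $s$ to $t$.
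By \cite[Theorem 2.1]{GGW02}, every integer-valued symmetric submodular function has a linked branch decomposition of optimal width.
Applying this to $\lambda$, with $E - X$ treated as one element that marks the root, gives the following.

\begin{theorem} \label{thm:linked}
A set with a decomposition of width at most $w$ has a linked decomposition of width at most $w$.
\end{theorem}

For $X \subseteq E$, define
\[ \rho(X) = r(M) - r(E - X) = r(X) - \lambda(X), \qquad X^\circ = E - \cl(E - X). \]
The function $\rho$ is superadditive on disjoint sets, and $X \subseteq Y$ implies $X^\circ \subseteq Y^\circ$.
We also have $\lambda(X^\circ) \leq \lambda(X)$ and $r(X - X^\circ) \leq \lambda(X)$.
The next lemma is a form of Tutte's Linking Theorem.

\begin{lemma} \label{lem:linking}
Suppose that $X \subseteq Y$ and that $\lambda(X') \geq \lambda(X)$ whenever $X \subseteq X' \subseteq Y$.
Then some set $C \subseteq Y - X$ of size $\rho(Y) - \rho(X)$ is free over $X$ and free over $E - Y$.
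It satisfies $\epsilon(M) - \epsilon(M/C) \leq |Y^\circ| - |X^\circ|$.
\end{lemma}

\begin{proof}
By the matroid intersection theorem \cite{Edmonds}, a largest subset of $Y - X$ that is independent in both $M/X$ and $M/(E - Y)$ has size
\[ \min_{X \subseteq X' \subseteq Y} \bigl(r(X') - r(X) + r(E - X') - r(E - Y)\bigr) = \rho(Y) - \rho(X). \]
Both $X^\circ$ and $E - Y^\circ = \cl(E - Y)$ remain simple in $M/C$. So does their union, since $X^\circ$ avoids the closure of $C \cup (E - Y)$.
\end{proof}

\subsection*{From trees to minors}

Let $T$ be a linked decomposition of a set $X$, of width at most $w$.
For a node $t$, let $D_t$ be the set of elements of $X_t^\circ$ that lie in $X_{t'}^\circ$ for no child $t'$ of $t$.
We label $t$ with the triple
\[ \Bigl(\lambda(X_t),\ |D_t|,\ \rho(X_t) - \sum_{t' \text{ a child of } t} \rho(X_{t'})\Bigr), \]
whose width is its first entry.
Since $|X_{t'} - X_{t'}^\circ| \leq cw$ and $r(X_{t'}) \leq \rho(X_{t'}) + w$, all labels lie in the finite set
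\[ \Sigma = \{0, \ldots, w\} \times \{0, \ldots, 2cw\} \times \{0, \ldots, 2w\}. \]
For any $\Sigma$-tree $S$, let $a(S)$ and $b(S)$ be the sums of the second and of the third entries of its labels.
Then $a(T_t) = |X_t^\circ|$ and $b(T_t) = \rho(X_t)$.

The labels are far from determining $M$, but they carry enough information to count points in minors.

\begin{lemma} \label{lem:realize}
If $S \preceq T$, then $M$ has a minor of rank $b(S) + \omega(S)$ with a simple restriction $N$ of size $a(S)$.
Moreover, there are sets $Z_s \subseteq E(N)$, for the nodes $s$ of $S$, that increase towards the root and satisfy $|Z_s| = a(S_s)$ and $\lambda_N(Z_s) \leq w$.
\end{lemma}

\begin{proof}
Call a pair $(C, Z)$ of subsets of a set $Y$ a \emph{reduction of $Y$} if $C$ is free over $E - Y$, the set $Z$ avoids $\cl(C \cup (E - Y))$, and $(M/C)|Z$ is simple.
The \emph{rank} of the reduction is $\rho(Y) - |C|$.

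\begin{claim} \label{clm:skip}
Let $Y_0 \subseteq Y$ satisfy the hypothesis of Lemma~\ref{lem:linking}, and let $C'$ be the set that it gives. If $(C,Z)$ is a reduction of $Y_0$, then $(C \cup C', Z)$ is a reduction of $Y$ of the same rank.
\end{claim}

Since $C' \cup (E - Y) \subseteq E - Y_0$, the set $C \cup C'$ is free over $E - Y$ and $Z$ avoids the required closure.
Since $C'$ is free over $C \cup Z$, the set $Z$ stays simple. This proves (\ref{clm:skip}).

\begin{claim} \label{clm:join}
Let $t$ have children $t_1$ and $t_2$, and let $(C_i, Z_i)$ be a reduction of $X_{t_i}$ for $i = 1, 2$. Then $(C_1 \cup C_2, Z_1 \cup Z_2 \cup D_t)$ is a reduction of $X_t$.
\end{claim}

Put $C = C_1 \cup C_2$ and $F_i = \cl(E - X_{t_i})$. Then $C_i$ is free over $F_i$, and
\[ C_{3-i} \cup Z_{3-i} \cup D_t \cup (E - X_t) \subseteq F_i. \]
So $C$ is free over $D_t \cup (E - X_t)$. As $D_t \subseteq X_t^\circ$, it follows that $D_t$ is simple in $M/C$ and avoids $\cl(C \cup (E - X_t))$.
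The set $Z_i$ is simple in $M/C$ because $C_{3-i}$ is free over $C_i \cup Z_i$.
Finally, $Z_i$ avoids the flat $\cl(C_i \cup F_i)$, which contains $C$, $Z_{3-i}$, $D_t$ and $E - X_t$. This proves (\ref{clm:join}).
\medskip

Unwinding the definition of $\preceq$ gives a map $\phi$ from $S$ to $T$ that preserves labels and numbers of children.
It sends the children $s_1, s_2$ of a node $s$ into the subtrees at distinct children $t_1, t_2$ of $\phi(s)$, and $\phi(s_i)$ has minimum width on its path to $t_i$.
Let $Z_s$ be the union of the disjoint sets $D_{\phi(x)}$ over the nodes $x$ of $S_s$.

By induction, $X_{\phi(s)}$ has a reduction $(C_s, Z_s)$ of rank $b(S_s)$.
At a leaf, take $C_s = \emptyset$. At any other node, apply (\ref{clm:skip}) to $X_{\phi(s_i)} \subseteq X_{t_i}$ for $i = 1, 2$, as we may because $T$ is linked, and then apply (\ref{clm:join}).

For the root $x$ of $S$, the minor $(M|X_{\phi(x)})/C_x$ has rank $b(S) + \omega(S)$. Let $N$ be its restriction to $Z_x$.
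Since $Z_s = Z_x \cap X_{\phi(s)}^\circ$, we have $\lambda_N(Z_s) \leq \lambda_M(X_{\phi(s)}^\circ) \leq w$.
\end{proof}

\begin{lemma} \label{lem:repeat}
For all positive integers $w$ and $p$ there is an integer $h$ with the following property.
Let $M \in \cM$ be simple, and let $X$ be a set of at least $h$ elements with a decomposition of width at most $w$.
Then there are positive integers $a$ and $b$, with $b \leq h$ and $p \mid b$, such that
\begin{enumerate}[(i)]
\item some set $C$ of size $b$ is free over $E - X$ and has $\epsilon(M) - \epsilon(M/C) \leq a$, and
\item for each $j \geq 0$, some member of $\cM$ of rank $r(X) + jb$ has a simple restriction of size $|X^\circ| + ja$ and path-width at most $w + |X|$.
\end{enumerate}
In particular, $C$ is cheap.
\end{lemma}

\begin{proof}
Let $\cT$ be the downward closure of the set of labelled trees of all linked decompositions of width at most $w$, of all sets in all simple members of $\cM$.
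Let $L$ be given by Lemma~\ref{lem:pump} for $m = p(2cw + 1) + 1$, and set $h = 2L$.

By Theorem~\ref{thm:linked}, $X$ has a linked decomposition $T$ of width at most $w$. Apply Lemma~\ref{lem:pump} at a node whose subtree has between $L$ and $2L$ leaves.
Among the resulting nodes are $2cw + 2$ whose sets have the same value of $\rho$ modulo $p$. Let $s$ and $t$ be the lowest and highest of these, and put
\[ a = |X_t^\circ| - |X_s^\circ|, \qquad b = \rho(X_t) - \rho(X_s). \]
Then $p \mid b$ and $b \leq h$.
The set $Y = X_t - X_s$ has more than $2cw$ elements, so $r(Y) > 2w \geq \lambda(Y)$. Hence $b \geq \rho(Y) > 0$.
Lemma~\ref{lem:linking}, applied to $X_s \subseteq X_t$, gives (i), and so $a \geq b$.

The tree $T^j$ lies in $\cT$, with $a(T^j) = |X^\circ| + ja$ and $b(T^j) + \omega(T^j) = r(X) + jb$.
So Lemma~\ref{lem:realize}, applied in a suitable member of $\cM$, gives a matroid and a restriction of the rank and size required in (ii).
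The sets $Z_x$ along the path from the lowest copy of $s$ to the root of $T^j$ are nested. The first has at most $|X|$ elements, and each step adds at most $|X|$ more. This gives the bound on path-width.
Finally, (ii) shows that $a/b$ is attainable.
\end{proof}

\section{Frames} \label{sec:frames}

In this section and the next, $\cM$ and $k$ are as in Theorem~\ref{thm:frame}.
For each simple $M \in \cM$ we fix a frame matroid $F$ and a sequence $F = M_0, M_1, \ldots, M_k = M$ in which each term is an elementary lift or projection of the one before (possibly equal to it).
We also fix an extension $F^+$ of $F$ with a basis $V$ as in the definition of a frame matroid.

Let $V(e)$ be the minimal subset of $V$ that spans $e$. Its members are the \emph{ends} of $e$, and we may assume that every member of $V$ is an end of some element.
Let $G$ be the simple graph on $V$ whose edges are the sets $V(e)$ of size two. We write $\partial U$ for the set of vertices outside $U$ with a neighbour in $U$.
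We regard a forest of $G$ as a set of elements, by choosing one element for each edge.

For $U \subseteq V$, the set $E[U] = \{e \in E : V(e) \subseteq U\}$ is a flat of $F$ of rank at most $|U|$.
Also, $\lambda_F(X)$ is at most the number of vertices that are ends of elements of both $X$ and $E - X$.
Since $|r_M - r_F| \leq k$, we have $\lambda_M \leq \lambda_F + 3k$.

\subsection*{Clean pairs}

Each function $|r_{M_i} - r_{M_{i-1}}|$ is non-decreasing under inclusion and takes values in $\{0, 1\}$. Let $\pi(U)$ be the sum of these $k$ functions at $E[U]$.
For $Z \subseteq Y \subseteq V$, call $(Z, Y)$ \emph{clean} if $\pi(Z) = \pi(Y)$.
In any increasing sequence of subsets of $V$, all but at most $k$ of the consecutive pairs are clean.

If $(Z,Y)$ is clean, then $r_M - r_F$ is constant on the sets between $E[Z]$ and $E[Y]$. So the following hold in $M$ whenever $Z \subseteq U \subseteq Y$.
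\begin{enumerate}[(C1)]
\item No element of $E[Y] - E[U]$ is spanned by $E[U]$.
\item A forest of $G[Y]$ in which each component has at most one vertex in $U$ is free over $E[U]$.
\end{enumerate}
To get (C2) from (C1), root each component, at its vertex in $U$ if it has one, and add the edges outwards from the roots.
In $F$, both statements hold for all $U \subseteq Y$.

\subsection*{Weighted graphs}

A \emph{weighted graph} has a non-negative integer weight on each vertex and each edge.
It is a \emph{minor} of another if it has a model there, by disjoint connected branch sets, in which each vertex is represented by a vertex of its branch set, and each edge by an edge between the two branch sets, of at least the same weight.

For $A \subseteq V$, let $G_A$ be the graph $G - A$ with the following weights. A vertex $v$ counts the elements $e$ with $V(e) - A = \{v\}$, and an edge $uv$ counts those with $V(e) = \{u, v\}$.
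Call $R \subseteq V - A$ \emph{clean over $A$} if $(Z, Z \cup R)$ is clean for some $Z$ with $A \subseteq Z \subseteq V - R$.

\begin{lemma} \label{lem:weighted}
Let $R$ be clean over $A$ and let $H$ be a minor of $G_A[R]$.
Then $M$ has a simple minor $N$ whose size is the total weight of $H$ and whose rank is at most $|V(H)| + |A| + k$.
If the graph $H$ has path-width $w$, then $N$ has path-width at most $w + 1 + |A| + 3k$.
\end{lemma}

\begin{proof}
Let $Z$ be as in the definition and put $Y = Z \cup R$.
Choose a spanning tree $C_B$ of each branch set $B$, and let $C$ be their union.
For each vertex or edge of $H$, choose as many elements as its weight from those counted by its representative. Let $X$ be the set of chosen elements and put $N = (M/C)|X$.
By (C2), $C$ is independent. The set $C \cup X$ has at most $|C| + |V(H)| + |A|$ ends, which gives the bound on $r(N)$.

Let $x, y \in X$ be distinct. By (C2), $C$ is free over $E[Z \cup V(x)]$.
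So $x$ is not a loop of $N$. If $x$ and $y$ meet the same branch sets, then they have the same ends outside $A$, so they are not parallel in $N$.
Otherwise, we may assume that $x$ has an end $u$ in a branch set $B$ that contains no end of $y$.
By (C1) with $U = Y - B$, the set $(C - C_B) \cup \{y\}$ does not span $x$.
By (C2) with $U = (Y - B) \cup \{u\}$, the set $C_B$ is free over $(C - C_B) \cup \{x, y\}$.
So again $x$ and $y$ are not parallel, and $N$ is simple.

Order $X$ along a path-decomposition of $H$, so that each initial segment shares at most $w + 1$ branch sets with its complement.
Choose one vertex from each branch set. In $F^+/C$, these vertices together with $A$ are independent, and each spans its branch set.
So $\lambda \leq w + 1 + |A|$ for the initial segments in $(F/C)|X$. Ranks in $M/C$ and $F/C$ differ by at most $k$, which gives the last statement.
\end{proof}

\begin{corollary} \label{cor:clique}
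There is an integer $t$, depending only on $c$ and $k$, such that $G$ has no $K_t$-minor.
\end{corollary}

\begin{proof}
Choose $n$ with $\binom{n}{2} > c(n + k)$ and put $t = (k+1)n$.
A $K_t$-minor gives $k + 1$ disjoint vertex sets that each contain a $K_n$-minor. Taking their unions one at a time, we see that one of them is clean over $\emptyset$.
Lemma~\ref{lem:weighted} then contradicts the choice of $c$.
\end{proof}

\section{Sites} \label{sec:sites}

Let $A \subseteq V$. A \emph{site} of $G - A$ is a tuple $(u, v, I, W)$, where $\{u\}$, $\{v\}$, $I$ and $W$ are disjoint subsets of $V - A$ with $|W| \leq 2$, such that the following hold in $G - A$.
\begin{enumerate}[(S1)]
\item Every neighbour of a vertex of $I$ lies in $I \cup W \cup \{u, v\}$.
\item Every common neighbour of $u$ and $v$ lies in $I \cup W$.
\item Each component of $G[I]$ is adjacent to both $u$ and $v$, and if $I$ is empty then $uv$ is an edge.
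\end{enumerate}
For each site we fix a spanning tree of $G[I \cup \{u, v\}]$, called \emph{its tree}. Our aim is to find sites whose trees are cheap.

Sites $(u_i, v_i, I_i, W_i)$, for $i = 1, \ldots, m$, form a \emph{chain in} a set $R \subseteq V - A$ if there are connected vertex sets $P_0, \ldots, P_m, Q_1, Q_2$ such that
\begin{itemize}
\item these sets and $I_1, \ldots, I_m$ are pairwise disjoint subsets of $R$,
\item $u_i \in P_{i-1}$ and $v_i \in P_i$,
\item $W_i \subseteq Q_1 \cup Q_2$, with at most one vertex in each, and
\item every neighbour of $v_i$ lies in $R \cup A$.
\end{itemize}

\subsection*{Finding chains in a wall}

We use walls as defined in \cite{KTW}. The \emph{pegs} of a wall are the vertices that had degree two before its edges were subdivided.
The next statement combines the grid theorem \cite{GM5} with the Flat Wall Theorem of Robertson and Seymour \cite{GM13}, in the form proved by Kawarabayashi, Thomas and Wollan \cite{KTW}.

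\begin{theorem} \label{thm:flat}
For each $t$ there is an integer $\alpha$ such that, for each $n$, the following holds when $w$ is large enough.
If $G$ has no $K_t$-minor and $G[U]$ has tree-width at least $w$, then there are a set $A$ of at most $\alpha$ vertices, a separation $(B', B)$ of $G - A$, and an $n$-wall $\Omega$ in $G[B \cap U]$ such that
\begin{enumerate}[(i)]
\item $X = B \cap B'$ lies on the outer cycle $D$ of $\Omega$ and contains its pegs, and
\item after repeatedly deleting a part of $G[B]$ that is cut off from $X$ by at most three vertices and making those vertices a clique, we obtain a graph that can be drawn in a disc with $X$ on the boundary in the order given by $D$.
\end{enumerate}
\end{theorem}

From now on, $t$ is given by Corollary~\ref{cor:clique} and $\alpha$ by Theorem~\ref{thm:flat}.

\begin{lemma} \label{lem:chains}
For all $g$ and $m$ there is an integer $w$ such that, if $G[U]$ has tree-width at least $w$, then there are a set $A$ of at most $\alpha$ vertices and $g$ disjoint subsets of $V - A$, each containing a chain of $m$ sites with all $u_i$ in $U$.
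\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:flat} with $n$ large.
For $X \subseteq J \subseteq B$, call the components of $G[B - J]$ \emph{bridges}. The \emph{torso} is obtained from $G[J]$ by joining every two vertices that are adjacent to a common bridge.
Choose $J$ minimal such that each bridge has at most three neighbours in $J$ and the torso $\Gamma$ can be drawn in a disc, meeting the boundary exactly in $X$ and in the order given by $D$.
Such a set exists. Indeed, after each deletion in (ii), the neighbours of each component of the deleted set form a clique of size at most three in the current graph.

If $K \subseteq J - X$ is removed from $J$, then any bridge that meets $K$ attaches only to neighbours of $K$ in $\Gamma$. So minimality gives the following.

\begin{claim} \label{clm:minimal}
Every triangle of $\Gamma$ bounds a face. No non-empty set $K \subseteq J - X$ has all its neighbours in $\Gamma - K$ among the two ends of a path whose interior lies in $K$.
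\end{claim}

Each inner row of $\Omega$ runs from a peg on the left of $D$ to a peg on the right.
For $j = 1, \ldots, 2g$, let $P^j$ be the subpath of row $2j$ that crosses the wall and meets $X$ exactly in its ends.
Deleting these paths cuts $D$ into arcs. Let $Q^0$ and $Q^{2g}$ be the top and bottom arcs. For $0 < j < 2g$, let $Q^j$ consist of row $2j + 1$ and the two arcs between $P^j$ and $P^{j+1}$.
These subgraphs are connected and disjoint, and together they cover $X$.

A connected subgraph of $G[B]$ meets $J$ in a set that is connected in $\Gamma$.
So we can replace the $P^j$ by disjoint induced paths of $\Gamma$ with the same ends that avoid all the sets $Q^i \cap J$.
We then replace each $Q^i$ by the component of $\Gamma - \bigcup_j P^j$ that contains $Q^i \cap J$.
Choose the paths so that the union of these components is as large as possible.
The paths cut the disc into strips, with one $Q^i$ in each. For $0 < i < 2g$, the component $Q^i$ joins the left and right boundaries of its strip, so it separates $P^i$ from $P^{i+1}$.

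\begin{claim} \label{clm:components}
The only components of $\Gamma - \bigcup_j P^j$ are $Q^0, \ldots, Q^{2g}$.
\end{claim}

Suppose that there is a further component. Its neighbours lie on a single path $P^j$.
Call a vertex of $P^j$ \emph{anchored} if it is an end or has a neighbour in some $Q^i$.
No anchored vertex lies strictly between two neighbours of a further component. Otherwise we could reroute $P^j$ through that component, shorten it to an induced path, and so enlarge some $Q^i$.
Hence the neighbours of each further component lie on a subpath between consecutive anchored vertices.
The interior of such a subpath, together with all further components that attach only to the subpath, contradicts (\ref{clm:minimal}). This proves (\ref{clm:components}).
\medskip

For each odd $j$, let $R^j$ consist of the vertices of $Q^{j-1} \cup P^j \cup Q^j$ and of the bridges adjacent to it.
No edge of $\Gamma$ joins two of these $g$ sets, so they are disjoint.

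Fix an odd $j$. Extending alternate vertical paths of $\Omega$ to pegs in the first and last rows gives at least $m + 3$ disjoint paths of $G[B \cap U]$ from $X \cap Q^0$ to $X \cap Q^{2g}$.
By planarity of $\Gamma$, each of them meets $P^j$.
So $P^j$ has edges $u_1v_1, \ldots, u_mv_m$, in this order, such that $u_i \in U$ and $u_i, v_i \notin X$.
Let $W_i$ be the set of common neighbours of $u_i$ and $v_i$ in $\Gamma$, and let $I_i$ be the union of the bridges adjacent to both.
Since $P^j$ is induced and triangles bound faces, $W_i$ has at most one vertex on each side of $P^j$. By (\ref{clm:components}), these lie in $Q^{j-1}$ and $Q^j$.
Vertices of $B - X$ have all their neighbours in $A \cup B$, so $(u_i, v_i, I_i, W_i)$ is a site and the neighbours of $v_i$ lie in $R^j \cup A$.

Finally, consider $Q^{j-1}$, $Q^j$ and the $m + 1$ paths obtained by deleting the edges $u_iv_i$ from $P^j$.
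Add to each of these the bridges that have at least two neighbours in it.
The resulting sets are connected in $G$. As bridges have at most three neighbours in $J$, they are disjoint from each other and from the pairwise disjoint sets $I_i$.
So the sites form a chain in $R^j$.
\end{proof}

\subsection*{Cheap sites}

Robertson and Seymour \cite[1.7]{GM23} proved that graphs with vertices and edges labelled from a well-quasi-order are well-quasi-ordered by the minor relation that respects the labels.
We use the following special case. Weighted graphs with a fixed list of distinct root vertices are well-quasi-ordered by the minor relation in which the branch set of each root contains the corresponding root.

\begin{lemma} \label{lem:cheapsites}
For each $\ell$ there is an integer $w$ such that, if $M \in \cM$ is simple and $G[U]$ has tree-width at least $w$, then there are a set $A$ of at most $\alpha$ vertices and $\ell$ sites $(u_i, v_i, I_i, W_i)$ of $G - A$ whose trees are cheap, with all $u_i$ in $U$ and the sets $I_i$ disjoint.
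\end{lemma}

\begin{proof}
Consider a site $\sigma = (u, v, I, W)$ of $G - A$ with tree $C$, where $|A| \leq \alpha$.
Let $D$ be the set of elements $e$ such that $V(e) - A$ is contained in $I \cup W \cup \{u, v\}$ and meets $I \cup \{v\}$.
Call $\sigma$ \emph{heavy} if $|D|/(|I| + 1)$ is not attainable. Call it \emph{safe} if $C$ is independent and $(M/C)|(E - D)$ is simple.
If $\sigma$ is safe and not heavy, then $C$ is cheap.

\begin{claim} \label{clm:heavy}
There is an integer $m_0$, independent of $M$ and $A$, such that a chain in a set that is clean over $A$ has fewer than $m_0$ heavy sites.
\end{claim}

For a site $\sigma$ in a chain, let $H(\sigma)$ be $G_A[I \cup W \cup \{u, v\}]$, with weight zero on the vertices and edges that do not meet $I \cup \{v\}$. Its total weight is $|D|$.
Its roots are $u$, $v$, and its vertices in $Q_1$ and $Q_2$ when they exist, so there are four possible lists of roots.
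By well-quasi-ordering, there are finitely many graphs $H$ of heavy sites such that the graph of every heavy site, in every $M$, has one of them as a rooted minor with the same list of roots.

Fix such a graph $H = H(\sigma)$.
Form $H^n$ from $n$ copies of $H$ by identifying $v$ in each copy with $u$ in the next, identifying all the $Q_1$-roots, and identifying all the $Q_2$-roots. Where vertices or edges coincide, keep the largest weight.
Then $H^n$ has total weight $n|D|$, at most $n(|I| + 1) + 3$ vertices, and path-width at most $|V(H)|$.

Suppose that $n$ sites of a chain in $R$ contain $H$. Merge $P_{i-1}$, $I_i$ and $P_i$ for each other site. The sets $Q_1$, $Q_2$ and the merged sets then join the $n$ models into a model of $H^n$ in $G_A[R]$.
If this happened for arbitrarily large $n$ with $R$ clean over $A$, then $|D|/(|I| + 1)$ would be attainable by Lemma~\ref{lem:weighted}.
So $n$ is bounded for each $H$, which proves (\ref{clm:heavy}).

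\begin{claim} \label{clm:safe}
Among chains in disjoint subsets of $V - A$, at most $9k$ contain a site that is not safe.
\end{claim}

Suppose that $9k + 1$ do. For each, choose such a site and a set $K \subseteq E - D$ with $|K| \leq 2$ for which $C \cup K$ is dependent.
Each $K$ has at most four ends, and digraphs of out-degree at most four are $9$-colourable.
So we can select $k + 1$ of the subsets so that the set $K$ of each has no end in any of the others.
Start with the complement of their union and add them back one at a time.
This gives a selected set $R$ and a clean pair $(Y - R, Y)$ such that the site in $R$ has $C \cup K \subseteq E[Y]$.

By (S1), no element of $K$ has an end in $I$, and none has both $u$ and $v$ as ends.
If at most one of $u$ and $v$ is an end of an element of $K$, then $C$ is free over $K$ by (C2). As $M$ is simple, $C \cup K$ is then independent.
So $K = \{x, y\}$, where $u \in V(x)$ and $v \in V(y)$, and the same argument shows that $C \cup \{x\}$ is independent.
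As $y \notin D$, it has a second end $v'$ outside $A \cup I \cup W \cup \{u\}$.
Now $v' \in R$ by the definition of a chain, and $v' \notin V(x)$ by (S2).
So $C \cup \{x\} \subseteq E[Y - \{v'\}]$, and this set does not span $y$, by (C1). This contradiction proves (\ref{clm:safe}).
\medskip

Apply Lemma~\ref{lem:chains} with $g = 10k + 1$ and $m = m_0 + \ell$.
Adding the $g$ sets to $A$ one at a time shows that all but at most $k$ of them are clean over $A$.
By (\ref{clm:safe}), one of these has a chain of safe sites, and by (\ref{clm:heavy}) at least $\ell$ of those sites are not heavy.
\end{proof}

\section{The extremal function}

We now show that the classes in both theorems are reducible.

\subsection*{Bounded branch-width}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $w \geq 1$ bound the branch-width in $\cM$, and let $h$ be given by Lemma~\ref{lem:repeat} for width $3w$ and $p = 1$.
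Let $M \in \cM$ be simple and let $Z$ be a set of at most $z$ elements.
Take a decomposition of $E$ of width at most $w$ and mark its leaves.
If $r(M)$ is large, then Lemma~\ref{lem:subtrees} gives $z + 1$ disjoint subtrees with at least $h$ marked nodes each. In one of them, the set $X$ of marked nodes avoids $Z$.

Since at most two edges leave this subtree, $\lambda(X) \leq 2w$.
By submodularity, intersecting the sets of the decomposition with $X$ gives a decomposition of $X$ of width at most $3w$.
So Lemma~\ref{lem:repeat} gives a cheap set of size at most $h$ that is free over $E - X$, and hence over $Z$.
Thus $\cM$ is reducible. By Theorem~\ref{thm:criterion}, there are a rational $\Delta$ and integers $p$ and $n_0$ such that $ex_\cM(n) - \Delta n$ has period $p$ for $n \geq n_0$.

For the last statement, let $h'$ be given by Lemma~\ref{lem:repeat} for $w$ and $p$.
Let $n \geq n_0 + h'$, and apply that lemma with $X = E$ to a simple rank-$n$ member of $\cM$ with $ex_\cM(n)$ elements.
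By (i),
\[ a \geq ex_\cM(n) - ex_\cM(n - b) = \Delta b. \]
So the restriction in (ii) has $ex_\cM(n) + ja \geq ex_\cM(n + jb)$ elements.
It is therefore the simplification of a matroid of rank $n + jb$ that achieves the extremal function, and its path-width is at most $w + cn$.
Doing this for $(h')!$ consecutive values of $n$ covers all large ranks, with one bound on path-width.
The simple members of $\cM$ of the remaining ranks have bounded size. Hence $ex_{\cM_{w'}} = ex_\cM$ for some $w'$.
\end{proof}

\subsection*{Matroids near frame matroids}

\setcounter{claim}{0}
\begin{proof}[Proof of Theorem~\ref{thm:frame}]
By Theorem~\ref{thm:criterion}, it suffices to show that $\cM$ is reducible.
Put $q = \alpha + 4$, so that $|\partial I| \leq q$ for every site given by Lemma~\ref{lem:cheapsites}.
Let $z_0 = 2q + 2$, let $w$ be given by that lemma for $\ell = z_0 + 1$, and let $z_1 = \max\{z_0, 2w + t\}$.
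Let $M \in \cM$ be simple. None of the constants below depends on $M$.

\begin{claim} \label{clm:thin}
There is an integer $h$ such that, if $|U| \geq h$, $|\partial U| \leq z_1$ and $G[U]$ has tree-width less than $w$, then some cheap set of size at most $h$ is free over $E[V - U]$ in $M$.
\end{claim}

The set $X = E - E[V - U]$ has at least $|U|/2$ elements.
Add $\partial U$ to every bag of a tree-decomposition of $G[U]$ of width less than $w$, and attach each element of $X$ as a leaf at a bag that contains its ends.
After splitting nodes and pruning, we obtain a decomposition of $X$ in which each set shares at most $w + z_1$ ends with its complement in $E$.
Its width is at most $w + z_1 + 3k$, so (\ref{clm:thin}) follows from Lemma~\ref{lem:repeat}.
\medskip

Call $U \subseteq V$ \emph{good} if some cheap set of $M$ of size at most $h$ is free over $E[V - U]$ in at least one of $M$ and $F$. Supersets of good sets are good.

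\begin{claim} \label{clm:base}
If $|\partial U| \leq z_0$ and $|U| \geq h$, then $U$ is good.
\end{claim}

We use induction on $|U|$. By (\ref{clm:thin}), we may assume that $G[U]$ has tree-width at least $w$.
One of the $z_0 + 1$ sites from Lemma~\ref{lem:cheapsites} has $I \cap \partial U = \emptyset$. Since $u \in U$, (S3) gives $I \subseteq U - \{u\}$.
If $|I| \geq h$, then $I$ is good by induction.
Otherwise the tree of the site has at most $h$ elements. It has at most one vertex outside $U$, so it is free over $E[V - U]$ in $F$. This proves (\ref{clm:base}).

\begin{claim} \label{clm:general}
For each $z$ there is an integer $h_z$ such that, if $|\partial U| \leq z$ and $|U| \geq h_z$, then $U$ is good.
\end{claim}

We use induction on $z$, and may assume that $z > z_0$. Put $d = h_{z-1} + q$.
Let $Y$ be the set of vertices of $U$ that can be reached from $\partial U$ by a path of length at most $d$ whose vertices after the first lie in $U$, and whose vertices before the last each have at most $d$ neighbours in $U$.
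The size of $Y$ is bounded in terms of $z$.

Suppose first that $G[U - Y]$ has tree-width at least $w$.
Lemma~\ref{lem:cheapsites} gives a site with a cheap tree such that $u \in U - Y$ and $|I \cap \partial U| \leq z/2$.
Then $|\partial(I \cap U)| \leq q + z/2 \leq z - 1$, so by induction we may assume that $|I \cap U| < h_{z-1}$.
Thus each vertex of $I$ has at most $d$ neighbours in $U$.
If $I \not\subseteq U$, then a shortest path from $u$ through $I$ to $I - U$, which exists by (S3), shows that $u \in Y$.
So $I \subseteq U$. If $|I| \geq h$, then $I$ is good by (\ref{clm:base}). Otherwise the tree of the site shows that $U$ is good, as before.

Now suppose that $G[U - Y]$ has tree-width less than $w$, and put $Y' = Y \cup \partial U$.
Take a tree-decomposition of $G[U - Y]$ of width less than $w$, on a tree of maximum degree at most three, in which each vertex has its own marked node whose bag contains it.
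Apply Lemma~\ref{lem:subtrees}, and for each subtree take the vertices that occur only in its bags.
If $U$ is large, this gives as many disjoint subsets of $U - Y$ as we wish, each of size at least $2^{|Y'|}h$ and with at most $2w$ other neighbours in $U - Y$.

Since $G$ has no $K_{t,t}$-minor, at most $t\binom{|Y'|}{t}$ disjoint connected subgraphs of $G - Y'$ can each have $t$ or more neighbours in $Y'$.
So in one of our subsets, every component has fewer than $t$ neighbours in $Y'$.
Group its components according to their sets of neighbours in $Y'$.
The largest group has at least $h$ vertices and at most $2w + t$ neighbours, so it is good by (\ref{clm:thin}). This proves (\ref{clm:general}).
\medskip

Finally, let $Z$ be a set of at most $z$ elements and let $V_0$ be the set of their ends.
For $i = 0, \ldots, k$, let $C_i$ be a cheap set showing that $V - V_i$ is good, and obtain $V_{i+1}$ by adding the ends of $C_i$ to $V_i$.
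Since $|V_i| \leq 2z + 2hk$ and $|V| \geq r(M) - k$, claim (\ref{clm:general}) makes this possible when $r(M)$ is large in terms of $z$.
Some pair $(V_i, V_{i+1})$ is clean. For this $i$, the set $C_i$ is free over $E[V_i]$ in both $F$ and $M$, and so it is free over $Z$ in $M$.
Hence $\cM$ is reducible.
\end{proof}

\end{document}
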